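\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{defn}[subsubsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\BA}{{\mathbb A}}
\nc{\CC}{{\mathcal C}}
\nc{\CF}{{\mathcal F}}
\nc{\CK}{{\mathcal K}}
\nc{\CM}{{\mathcal M}}
\nc{\CO}{{\mathcal O}}
\nc{\CU}{{\mathcal U}}
\nc{\CV}{{\mathcal V}}
\nc{\CX}{{\mathcal X}}
\nc{\CY}{{\mathcal Y}}
\nc{\CZ}{{\mathcal Z}}
\nc{\fg}{{\mathfrak g}}
\nc{\fp}{{\mathfrak p}}
\nc{\fq}{{\mathfrak q}}
\nc{\sM}{{\mathsf M}}
\nc{\QCoh}{\on{QCoh}}
\nc{\IndCoh}{\on{IndCoh}}
\nc{\Spec}{\on{Spec}}
\nc{\Maps}{{\mathcal M}aps}
\nc{\colim}{\operatorname*{colim}}
\nc{\red}{{\on{red}}}
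\nc{\laftdef}{\on{PreStk}_{\on{laft-def}}}
\nc{\kos}{/\!\!/}

\begin{document}

\title{Ind-coherent sheaves and pointwise smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the DG indschemes, locally almost of finite type, on which tensoring with the dualizing sheaf identifies quasi-coherent and ind-coherent sheaves. They are the ones whose completions at all field-valued points are formally smooth. This condition is strictly weaker than formal smoothness, and it remains sufficient for arbitrary prestacks with deformation theory. We also show that the comparison between classical and derived formal smoothness needs no countability hypothesis, and that it fails without the finite type hypothesis.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{What is the question?}

\sssec{}
Let $\CX$ be a prestack locally almost of finite type over a field $k$ of characteristic zero. When is the functor
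$$\Upsilon_\CX:\QCoh(\CX)\to\IndCoh(\CX),\qquad F\mapsto F\otimes\omega_\CX$$
an equivalence? For a classical scheme this happens exactly when it is smooth. For an indscheme the question is more delicate, since the singularities of the schemes that present it may disappear in the colimit.

\sssec{}
The paper \cite{GR} of Gaitsgory and Rozenblyum has two main results.

\smallskip

\noindent(I) The functor $\Upsilon_\CX$ is an equivalence if $\CX$ is a formally smooth DG indscheme which is locally almost of finite type and weakly $\aleph_0$ \cite[Theorem 10.1.1]{GR}. This was first proved by Lurie.

\smallskip

\noindent(II) For $\aleph_0$ indschemes locally of finite type, classical formal smoothness implies derived formal smoothness, and a formally smooth DG indscheme is classical \cite[Theorems 9.1.2 and 9.1.6]{GR}.

\smallskip

The $\aleph_0$ conditions ask for countable presentations. They enter through a structure theorem of Beilinson and Drinfeld \cite[Proposition 7.12.23]{BD}. Our goal is to find out which of the hypotheses in (I) and (II) are needed.

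\ssec{What is proved}

\sssec{The exact condition}
Suppose that $\CX$ admits deformation theory. We call it \emph{pointwise smooth} if $H^i(T_x\CX)=0$ for all $i>0$ and all field-valued points $x$. The main result of this paper (Theorems \ref{t:main} and \ref{t:converse}) is the following.

\medskip

\noindent\emph{Let $\CX$ be a DG indscheme locally almost of finite type. Then $\Upsilon_\CX$ is an equivalence if and only if $\CX$ is pointwise smooth. The ``if'' direction holds for every prestack that is locally almost of finite type and admits deformation theory.}

\medskip

Thus (I) needs neither countability nor representability, and formal smoothness is not necessary either. For instance, the union in $\BA^2$ of one coordinate axis and the formal neighborhood of the other is pointwise smooth, but not formally smooth (Sect.~\ref{ss:example}).

\sssec{Classical vs. derived formal smoothness}
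Theorem \ref{t:classical} says that every formally smooth prestack, locally almost of finite type and with deformation theory, is left Kan extended from classical affine schemes. It also proves (II) without the $\aleph_0$ hypothesis.

The introduction of \cite{GR} asks whether the finite type hypothesis in (II) can be dropped, and leaves this open even for schemes. The answer is no. In Theorem \ref{t:counter} we construct a classical formally \'etale $k$-algebra whose cotangent complex has non-zero $H^{-2}$, and a formally smooth affine DG scheme that is not classical.

\sssec{The method}
We write $\CX$ as a colimit of ind-affine ``charts'' that are formally smooth over it. This is enough to settle the formally smooth case. In the pointwise smooth case, the difficulty is to show that $\QCoh$ of a chart is determined by its eventually coconnective subschemes. Here the key observation is that over a valuation ring all obstructions of degree $\geq 2$ vanish. Points of $\CX$ therefore lift to quasi-smooth DG schemes locally on a blow-up, and we descend from there.

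\sssec{What is not proved}
For a prestack whose reduced part is not an indscheme, we obtain the ``only if'' direction only in local form: $\CX$ is pointwise smooth if and only if $\Upsilon$ is an equivalence for its completion at every field-valued point. We also do not decide whether a pointwise smooth prestack must be classical.

\ssec{Relation to earlier work}

\sssec{}
Besides (I), the equivalence was known for de Rham prestacks \cite{GR1}. For formal moduli problems, Lurie embeds a version of $\QCoh$ into modules over the tangent Lie algebra \cite[Theorem 13.4.0.1]{SAG}. In the quasi-smooth case, the image of $\Upsilon$ is detected by nilpotence of operators of degree two \cite{AG} (see also \cite{Ra}); the first step of our converse uses the same idea.

Our resolution by charts resembles Pridham's resolutions of Artin stacks \cite{Pr}. Hypercovers were used by Mathew to prove statements about left Kan extensions \cite[Appendix A]{EHKSY}. The descent along blow-ups is a form, with a uniform bound, of the descendability of $h$-covers \cite[Sect.~11]{BS}.

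\sssec{}
Gabber used the Jacobian ideal of a non-quasi-homogeneous polynomial to construct a non-reduced formally unramified $k$-algebra \cite{MS}. Mao and Mondal \cite{MM} have constructed a non-reduced classical $k$-algebra with \emph{vanishing} cotangent complex. Over a base that is not a field, an idempotent ideal gives a formally \'etale map with non-zero cotangent complex \cite[Tag 06E5]{St}. Our example combines the ideas of \cite{MS} and \cite{St} with a counting argument that goes back to Greechie's orthomodular lattices without states \cite{Gre}.

\ssec{Conventions and notation}

\sssec{Algebras}
An \emph{algebra} is a connective commutative DG algebra over $k$. We write $\pi_i=H^{-i}$, and $\tau_{\leq m}$, $\tau_{>m}$ for the corresponding truncations. We say \emph{truncated} for eventually coconnective, and \emph{aft} for almost of finite type. Every algebra is a filtered colimit of compact ones, and compact algebras are aft. We set $A_\red=(\pi_0A)_\red$, and denote by $A\kos(f_1,\dots,f_r)$ the Koszul algebra. Tensor products are derived unless stated otherwise.

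A \emph{nilpotent surjection} is a map of algebras that is surjective on $\pi_0$ with nilpotent kernel. Its spectrum is a \emph{nilpotent embedding}. A space is \emph{$d$-connective} if it is non-empty and its $\pi_l$ are trivial for $l<d$.

\sssec{Prestacks}
A prestack is an accessible functor from algebras to spaces. Colimits of prestacks are computed objectwise. A prestack $\CX$ is:
\begin{itemize}
\item \emph{convergent} if $\CX(A)\simeq\lim_m\CX(\tau_{\leq m}A)$;
\item \emph{locally almost of finite type} if it is convergent and, for every $m$, commutes with filtered colimits of $m$-truncated algebras;
\item \emph{finitary} if it commutes with all filtered colimits;
\item \emph{cohesive} if it preserves the fiber products $B\times_AA'$ in which $B\to A$ is a nilpotent surjection.
\end{itemize}
A prestack \emph{admits deformation theory} if it is convergent and cohesive; see \cite[Ch.~1, Sect.~7.2]{GR2}. Those that are also locally almost of finite type form the category $\laftdef$. It contains the DG indschemes and the Artin stacks that are locally almost of finite type.

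A map $\CZ\to\CY$ is \emph{formally smooth} if $\CZ(B)\to\CZ(A)\times_{\CY(A)}\CY(B)$ is surjective on $\pi_0$ for every nilpotent surjection $B\to A$. A prestack is formally smooth if its map to the point is. For a field $K\supset k$, we let $\CX_K$ be the restriction of $\CX$ to $K$-algebras, viewed as a prestack over $K$.

\section{Pointwise smoothness}

In this section we define pointwise smoothness and show how it bounds obstructions. We also collect the facts about $\Upsilon$ that will be used later.

\ssec{Deformation theory: recollections}

\sssec{}
Let $\CX\in\laftdef$ and $y\in\CX(A)$. For a connective $A$-module $M$, let $T_y(M)$ be the fiber of $\CX(A\oplus M)\to\CX(A)$ over $y$. The spaces $T_y(M[j])$ form a spectrum which is exact in $M$, and is therefore defined for all eventually connective $M$. Let $h^i_y(M)$ be its $(-i)$-th homotopy group. In the notation of \cite{GR}, this is $\on{Hom}(T^*_y\CX,M[i])$. The following properties come directly from the definitions.
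\begin{itemize}
\item If $y'$ is the image of $y$ under $A\to A'$ and $M$ is an $A'$-module, then $h^i_y(M)=h^i_{y'}(M)$.
\item The lifts of $y$ to a square-zero extension of $A$ by $M$ form the space of paths between two points of $T_y(M[1])$.
\item The functors $h^i_y$ commute with filtered colimits of discrete modules.
\end{itemize}

For $c\geq0$, we say that $y$ has \emph{amplitude $\leq c$} if $h^i_y(M)=0$ for all $i>c$ and all discrete $M$. This property passes to images of $y$. By d\'evissage, it also passes to lifts of $y$ along nilpotent surjections.

\begin{lem}\label{l:lift}
Let $y\in\CX(A)$ have amplitude $\leq c$. Let $B\to A$ be a nilpotent surjection whose fiber is $r$-connective, with $r\geq c$. Then the space of lifts of $y$ to $\CX(B)$ is $(r-c)$-connective.
\end{lem}

\begin{proof}
The algebra $B$ is the limit of a tower of square-zero extensions starting from $A$. Each step is an extension by some $M[j]$ with $M$ discrete and $j\geq r$, and each value of $j$ occurs finitely many times \cite[Ch.~1, Sect.~5.5]{GR2}. A lift $y'$ of $y$ to one stage has amplitude $\leq c$, so
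$$\pi_lT_{y'}(M[j+1])=h^{j+1-l}_{y'}(M)=0\quad\text{for } l\leq j-c.$$
Hence the lifts of $y'$ to the next stage form a $(j-c)$-connective space. We conclude by convergence.
\end{proof}

\sssec{}\label{sss:relative}
The same proof applies to a map $\CX'\to\CX$ in $\laftdef$. One then defines amplitude using the fiber of the map of tangent spectra, and considers lifts lying over a given point of $\CX(B)$.

By Lemma \ref{l:lift}, $\CX$ is formally smooth if all its points have amplitude $0$. The converse follows by lifting along $A\to A\oplus M[i]$ for $i>0$. For DG indschemes, our definition of formal smoothness therefore agrees with that of \cite{GR}, by \cite[Proposition 8.2.2]{GR}.

\ssec{The definition}

\begin{defn}
An object $\CX\in\laftdef$ is pointwise smooth if, for every field $K\supset k$ and every $x\in\CX(K)$, the groups $H^i(T_x\CX):=h^i_x(K)$ vanish for $i>0$.
\end{defn}

\sssec{}\label{sss:completion}
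The \emph{completion} of a prestack $\CX$ at $x\in\CX(K)$ is the prestack over $K$ given by
$$\CX^\wedge_x(A)=\CX(A)\underset{\CX(A_\red)}\times\{x\}.$$
Suppose that $\CX\in\laftdef$. The ring $A_\red$ is the filtered colimit of the rings $\pi_0A/J$, where $J$ is a finitely generated nilpotent ideal. So every point of $\CX^\wedge_x(A)$ becomes equal to the base point over some $\pi_0A/J$.

In particular, if $x$ has amplitude $0$, then so does the image in $\CX$ of any point of $\CX^\wedge_x$. It follows that $\CX$ is pointwise smooth if and only if all the $\CX^\wedge_x$ are formally smooth.

\begin{lem}\label{l:local coh}
Let $\CX$ be pointwise smooth, $R$ a classical algebra of finite type, $y\in\CX(R)$, and $c\geq0$. Let $M$ be a discrete $R$-module whose local cohomology $H^i_\fp(M_\fp)$ vanishes for all primes $\fp$ and all $i>c$. Then $h^i_y(M)=0$ for $i>c$.
\end{lem}

\begin{proof}
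For $i>0$, the functor $h^i_y$ vanishes on the residue field at $\fp$. Hence it vanishes on $R_\fp$-modules of finite length, and on filtered unions of such. In particular, it vanishes on direct sums of the modules $H^j_\fp(M_\fp)$.

Dimension of support gives a finite filtration of $M$ in the derived category, with subquotients
$$\bigoplus_{\dim R/\fp=e}R\Gamma_\fp(M_\fp).$$
These lie in cohomological degrees $[0,c]$, and the lemma follows.
\end{proof}

\begin{cor}\label{c:finitary}
A pointwise smooth prestack is finitary.
\end{cor}

\begin{proof}
Let $A=\colim A_j$ be a filtered colimit. Both $\colim\CX(A_j)$ and $\CX(A)$ map to $\colim\CX(\pi_0A_j)=\CX(\pi_0A)$, and it suffices to compare their fibers over a point. This point comes from $y\in\CX(R)$, for some map $R\to\pi_0A_{j_0}$ with $R$ classical of finite type. By Lemma \ref{l:local coh}, $y$ has amplitude $\leq c:=\dim R$.

For an algebra $A'$ under $A_{j_0}$, let $\Phi(A')$ be the fiber of $\CX(A')\to\CX(\pi_0A')$ over the image of $y$. By Lemma \ref{l:lift}, for $m\geq c$ the map $\Phi(A')\to\Phi(\tau_{\leq m}A')$ has $(m+1-c)$-connective fibers. The functor $\Phi\circ\tau_{\leq m}$ commutes with filtered colimits for every $m$, so $\Phi$ does too.
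\end{proof}

\ssec{An example}\label{ss:example}

Let $\CX$ be the DG indscheme associated with the classical indscheme $\colim_j\Spec k[s,t]/(s^jt)$. The groups $h^i_y(M)$ are computed by the colimit of the complexes
$$M^{\oplus2}\xrightarrow{\,(js^{j-1}t,\ s^j)\,}M,$$
placed in degrees $0$ and $1$. In degree $1$ the transition maps are multiplication by $s$.

At a field-valued point, either $s\neq0$ and the differential is surjective, or $s=0$ and the transition maps in degree $1$ vanish. So $\CX$ is pointwise smooth. On the other hand, at the $k[s]$-point $t=0$ we find $h^1(k[s])=k[s^{\pm1}]/k[s]\neq0$. So $\CX$ is not formally smooth.

\ssec{The functor $\Upsilon$: recollections}

\sssec{}\label{sss:Upsilon}
For any prestack $\CY$, the category $\QCoh(\CY)$ is the limit of $\QCoh(S)$ over all affine DG schemes $S\to\CY$. The category $\IndCoh(\CY)$ is the limit of $\IndCoh(S)$, under $!$-pullback, over the truncated aft ones. The functor $\Upsilon_\CY$ is continuous, $\QCoh(\CY)$-linear and compatible with pullbacks. If $\CY=\colim\CY_i$, then $\Upsilon_\CY=\lim\Upsilon_{\CY_i}$.

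For a truncated aft affine DG scheme $S$, the functor $\Upsilon_S$ is fully faithful. It is an equivalence if $S$ is smooth. See \cite[Sects.~1.1, 9.3 and 9.6]{Ga}.

\sssec{Supports}\label{sss:support}
Suppose that for each affine $S\to\CY$ we are given a closed subset $Y_S\subset S$ with quasi-compact complement, compatibly with pullback. Let $\CY^\wedge_Y=\colim S^\wedge_{Y_S}$ be the corresponding formal completion. Set $e_Y=\on{fib}(\CO\to j_*\CO)\in\QCoh(\CY)$, where $j$ is the embedding of the complement.

Restriction identifies the essential images of the idempotent functor $e_Y\otimes-$ on $\QCoh(\CY)$ and $\IndCoh(\CY)$ with $\QCoh(\CY^\wedge_Y)$ and $\IndCoh(\CY^\wedge_Y)$, respectively. For affine DG schemes this is \cite[Propositions 7.1.3 and 7.4.5]{GR}, and the general case follows by passing to the limit.

Thus $\Upsilon_{\CY^\wedge_Y}$ is the restriction of $\Upsilon_\CY$ to objects supported on $Y$. In particular, it is an equivalence if $\Upsilon_\CY$ is.

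\sssec{Extension of the ground field}\label{sss:field}
Suppose that $\CY$ commutes with filtered colimits of $m$-truncated algebras for every $m$. Then $\QCoh(\CY_K)$, $\IndCoh(\CY_K)$ and $\Upsilon_{\CY_K}$ are obtained from their counterparts for $\CY$ by passing to $K$-module objects.

Indeed, this operation commutes with limits, so we may assume that $\CY=S$ is affine. The assertion for $\QCoh$ is then clear. For $S$ truncated and aft, extension of scalars gives a functor $\IndCoh(S)\otimes\on{Vect}_K\to\IndCoh(S_K)$, compatible with $!$-pullbacks. It is fully faithful by flat base change. Its image generates the target by Noetherian induction, because $S_\red$ has a dense smooth affine open subscheme, and this remains smooth over $K$.

\section{Charts}

In this section we build prestacks out of ind-affine pieces. This replaces the structure theorem of \cite{BD}.

\ssec{Existence of charts}

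\sssec{}
Call a prestack \emph{admissible} if it is cohesive and finitary. Admissible prestacks are stable under finite limits and under coproducts. By Corollary \ref{c:finitary}, pointwise smooth prestacks are admissible.

\begin{defn}
A chart is a finitary prestack $\CZ$, equipped with a map to some $\BA^n$, of the form $\colim_\alpha Z_\alpha$, where:
\begin{itemize}
\item the colimit is filtered, and the $Z_\alpha=\Spec A_\alpha$ are aft;
\item the transition maps induce isomorphisms of reduced schemes;
\item the maps $(Z_\alpha)_\red\to\BA^n$ are closed embeddings.
\end{itemize}
\end{defn}

A chart preserves finite limits, so it is admissible. We do not require it to be convergent.

\sssec{}\label{sss:cofinal}
We will use the following remark twice. Let $\CZ$ be a filtered colimit of aft affine DG schemes $Z_\alpha$. The category of aft affine DG schemes over $\CZ$ is then filtered, with colimit $\CZ$. A full subcategory that receives a map from every $Z_\alpha$ is filtered and cofinal. So $\CZ$ is also the colimit of that subcategory.

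\begin{prop}\label{p:chart}
Let $\CY$ be admissible and let $S$ be an aft affine DG scheme. Then every map $S\to\CY$ factors as $S\to\CZ\to\CY$, where $\CZ$ is a chart and $\CZ\to\CY$ is formally smooth.
\end{prop}

\begin{proof}
Choose a closed embedding $S\to\BA^n$. The projection $\CY\times\BA^n\to\CY$ is formally smooth, so we may replace $\CY$ by $\CY\times\BA^n$. This will provide the map $\CZ\to\BA^n$.

\medskip

\noindent{\it Step 1: the construction.}
Let $\CC$ be the essentially small category of factorizations $S\to T\to\CY$, where $T$ is affine and aft, and $S\to T$ is a nilpotent embedding.

Consider maps $T'\leftarrow T\to T''$ in $\CC$, the first of which is a closed embedding. Their push-out in affine DG schemes is aft. Indeed, each homotopy group of $\CO(T')\times_{\CO(T)}\CO(T'')$ has a finite filtration whose subquotients are finitely generated $\pi_0\CO(S)$-modules. Since $\CY$ is cohesive, this is also a push-out in $\CC$. Passing to filtered colimits, we can push out $T\to T'$ along any map from $T$ to an object of $\on{Ind}(\CC)$.

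We now run the small object argument in $\on{Ind}(\CC)$, starting from $S$ and attaching one closed embedding at a time. Since the objects of $\CC$ are compact, we get $\CZ=\colim Z_\alpha$ such that every map $T\to\CZ$ extends along every closed embedding $T\to T'$ in $\CC$. Viewed as a prestack over $\CY$, it has the following property.

\smallskip

\noindent$(*)$ If $Z_\alpha\to T$ is a nilpotent embedding of aft affine DG schemes over $\CY$, then $Z_\alpha\to\CZ$ extends to a map $T\to\CZ$ over $\CY$.

\medskip

\noindent{\it Step 2: approximation.}
Let $B'\to A_\alpha$ be any nilpotent surjection, and let $y'\in\CY(B')$. We claim that $y'$ comes from a compact algebra $B''\to B'$ for which $B''\to A_\alpha$ is a nilpotent surjection.

Since $\CY$ is finitary, $y'$ comes from some compact $C\to B'$. After adjoining finitely many variables to $C$, we may assume that $\pi_0C\to\pi_0A_\alpha$ is surjective. Let $g_1,\dots,g_r$ generate its kernel. Their images in $\pi_0B'$ are nilpotent. So for large $N$ we can take $B''=C\kos(g_1^N,\dots,g_r^N)$.

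\medskip

\noindent{\it Step 3: $\CZ$ is finitary.}
Apply Step 2 with $B'=A_\alpha$, and then $(*)$. We find that $Z_\alpha\to\CZ$ factors through the spectrum of a compact algebra. By Sect.~\ref{sss:cofinal}, $\CZ$ is a colimit of such spectra. Hence it is finitary, and is a chart.

\medskip

\noindent{\it Step 4: formal smoothness.}
Let $B\to A$ be a nilpotent surjection, and take compatible points $z\in\CZ(A)$ and $y\in\CY(B)$. Represent $z$ by a map $A_\alpha\to A$, and set $B'=A_\alpha\times_AB$. Cohesiveness gives a point $y'\in\CY(B')$. Choose $B''$ as in Step 2. By $(*)$, the map $Z_\alpha\to\CZ$ extends to $\Spec B''$ over $\CY$. The image of this point under $B''\to B$ is the required lift.
\end{proof}

\ssec{Resolution by charts}

\begin{prop}\label{p:resolution}
Every admissible prestack $\CX$ is a colimit of coproducts of charts, each of which maps to $\CX$ by a formally smooth map.
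\end{prop}

\begin{proof}
We construct a semi-simplicial object $\CU_\bullet$ of admissible prestacks over $\CX$ by induction. Suppose that the $\CU_i$ are given for $i<j$, and let $\CM_j$ be the $j$-th matching object, formed over $\CX$. Thus $\CM_0=\CX$. Being a finite limit of admissible prestacks, $\CM_j$ is admissible.

For each isomorphism class of maps $\Spec C\to\CM_j$ with $C$ compact, choose a chart as in Proposition \ref{p:chart}. Let $\CU_j$ be the coproduct of these charts. The map $\CU_j\to\CM_j$ is formally smooth, and it is surjective on $\pi_0$ of $A$-points for every $A$.

Hence $\CU_\bullet(A)$ is a semi-simplicial hypercover of the space $\CX(A)$, and so has colimit $\CX(A)$; see \cite[Sect.~A.5]{SAG}. Finally, $\CM_j\to\CX$ is a finite composition of base changes of the maps $\CU_i\to\CM_i$ with $i<j$. So $\CU_j\to\CX$ is formally smooth.
\end{proof}

\section{Formally smooth prestacks}

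\ssec{The statement}

\begin{thm}\label{t:classical}\hfill

\smallskip

\noindent{\em(a)} Let $\CX$ be a formally smooth admissible prestack, for instance a formally smooth object of $\laftdef$. Then $\CX$ is the left Kan extension of its restriction to classical algebras, and $\Upsilon_\CX$ is an equivalence.

\smallskip

\noindent{\em(b)} Let $\CX_{cl}$ be a classical indscheme which is locally of finite type and classically formally smooth. Then its left Kan extension to all algebras is a formally smooth DG indscheme.
\end{thm}

Note that neither part involves sheafification.

\ssec{The proof}

\sssec{}\label{sss:E}
Let $P$ be a polynomial algebra in finitely many variables, $I\subset P$ an ideal, and $E$ the formal completion of $\Spec P$ along $V(I)$. By \cite[Proposition 6.7.4 and the proof of Proposition 6.8.2]{GR}, we have an isomorphism of prestacks
$$E\simeq\colim_j\Spec P/I^j.$$
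The functor $\Upsilon_E$ is an equivalence by Sect.~\ref{sss:support}.

\sssec{Proof of Theorem \ref{t:classical}(a)}
Let $A$ be aft and $y\in\CX(A)$. Choose $P\to A$ which is surjective on $\pi_0$, with kernel $I$. The map $\Spec A\to E$ comes from a nilpotent surjection $P/I^j\to A$. By formal smoothness, $y$ lifts successively to $P/I^j$, $P/I^{j+1}$, and so on. Thus $y$ factors as
\begin{equation}\label{e:factor}
\Spec A\to\Spec P/I^j\to E\to\CX.
\end{equation}

The charts in Proposition \ref{p:resolution} are formally smooth, so the same argument applies to them. By Sect.~\ref{sss:cofinal}, each of them is a colimit of classical affine schemes of finite type. Therefore $\CX$ is obtained from such schemes by iterated colimits. This proves the first assertion. By Sect.~\ref{sss:Upsilon}, it also shows that $\Upsilon_\CX$ is fully faithful, and that $G\in\IndCoh(\CX)$ lies in its essential image as soon as $G|_S$ lies in that of $\Upsilon_S$ for every classical affine $S\to\CX$ of finite type. The latter condition holds by \eqref{e:factor}, since $\Upsilon_E$ is an equivalence. \qed

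\sssec{Proof of Theorem \ref{t:classical}(b)}
Write $\CX_{cl}=\colim X_\alpha$ with $X_\alpha$ of finite type. Let $\CX$ be the convergent completion of the colimit of the DG schemes $X_\alpha$. It is a DG indscheme locally almost of finite type, with classical restriction $\CX_{cl}$ \cite[Sect.~1.4]{GR}. By part (a), it suffices to show that $\CX$ is formally smooth.

Let $R$ be classical, $y\in\CX(R)$, $M$ a discrete $R$-module, and $\xi\in h^i_y(M)$ with $i>0$. We must show that $\xi=0$. Since $h^i_y$ commutes with filtered colimits, $h^i_y(M_f)=h^i_y(M)_f$ for $f\in R$. So the question is Zariski-local on $\Spec R$.

We may therefore assume that $\xi$ is represented by a map $\Spec(R\oplus M[i])\to U$, where $U=\Spec P/I$ is open in some $X_\alpha$. By classical formal smoothness and Sect.~\ref{sss:E}, the map $U\to\CX$ extends to $E$. So $\xi$ comes from a group $h^i$ of $E$. These groups vanish, because $E$ is formally smooth. \qed

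\section{$\QCoh$ and $\IndCoh$ on pointwise smooth prestacks}

\ssec{The main result}

\begin{thm}\label{t:main}
If $\CX\in\laftdef$ is pointwise smooth, then $\Upsilon_\CX$ is an equivalence.
\end{thm}

\sssec{}
By Corollary \ref{c:finitary} and Proposition \ref{p:resolution}, it suffices to show that $\Upsilon_\CZ$ is an equivalence for a chart $\CZ$ with a formally smooth map to $\CX$.

We fix such a chart for the rest of the section. Write $\CZ=\colim\Spec A_\alpha$, indexed by a directed poset. The $A_\alpha$ form an inverse system of algebras over $P=\CO(\BA^n)$, and $P\to(A_\alpha)_\red$ is surjective. For a pair $\lambda=(\alpha,m)$ with $m\geq0$, set
$$J_\lambda=\tau_{>m}A_\alpha.$$
For $\mu=(\beta,m')\geq\lambda$ we have a map of $A_\beta$-modules $J_\mu\to J_\lambda$.

\begin{prop}\label{p:key}
For every $\lambda$ there is $\mu=(\beta,m')\geq\lambda$ such that $J_\mu\to J_\lambda$ is null as a map of $A_\beta$-modules.
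\end{prop}

We first deduce the theorem from this proposition.

\sssec{Proof of Theorem \ref{t:main}: full faithfulness}
Let $F,G\in\QCoh(\CZ)$, with components $F_\alpha$ and $G_\alpha$. On truncated algebras, $\CZ$ agrees with $\colim_{\alpha,m}\Spec\tau_{\leq m}A_\alpha$. By Sect.~\ref{sss:Upsilon}, we get
\begin{align*}
\Maps(F,G)&=\lim_\alpha\Maps_{A_\alpha}(F_\alpha,G_\alpha),\\
\Maps(\Upsilon_\CZ F,\Upsilon_\CZ G)&=\lim_{\alpha,m}\Maps_{A_\alpha}(F_\alpha,G_\alpha\otimes_{A_\alpha}\tau_{\leq m}A_\alpha).
\end{align*}
The fiber of the map between these complexes is
$$\lim_\lambda\Maps_{A_\alpha}(F_\alpha,G_\alpha\otimes_{A_\alpha}J_\lambda).$$
Here the transition map from $\mu$ to $\lambda$ is obtained by applying $\Maps_{A_\beta}(F_\beta,G_\beta\otimes_{A_\beta}-)$ to $J_\mu\to J_\lambda$. By Proposition \ref{p:key} the system is pro-zero, so its limit vanishes.

\sssec{Proof of Theorem \ref{t:main}: essential surjectivity}
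We now know that the essential image of $\Upsilon_\CZ$ is closed under shifts and colimits. The $P$-module $P$ is generated under these operations by the residue fields of $P$, as one sees from the filtration in the proof of Lemma \ref{l:local coh}. So it suffices to show that $G\otimes_PK$ lies in the image, for $G\in\IndCoh(\CZ)$ and $K$ a residue field of $P$.

Let $s\in\BA^n(K)$ be the tautological point. By Sect.~\ref{sss:field}, $G\otimes_PK$ underlies an object $G'\in\IndCoh(\CZ_K)$ supported on the preimage of $s$. If this preimage is empty, then $G'=0$. Otherwise it consists of a single point $z\in\CZ(K)$, and the completion along it is the admissible prestack $\CZ^\wedge_z$ over $K$.

The prestack $\CZ^\wedge_z$ is formally smooth. Indeed, the image in $\CX$ of any of its points has amplitude $0$ by Sect.~\ref{sss:completion}. This image therefore lifts along any nilpotent surjection, and the map $\CZ\to\CX$ is formally smooth.

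By Theorem \ref{t:classical}(a), applied over $K$, and Sect.~\ref{sss:support}, the object $G'$ lies in the image of $\Upsilon_{\CZ_K}$. Forgetting the $K$-module structure, we see that $G\otimes_PK$ lies in the image of $\Upsilon_\CZ$. \qed

\ssec{A digression: descent along blow-ups}

\sssec{}
By a \emph{valuation ring over $P$} we mean a valuation ring $V$ with $P\subset V\subset\on{Frac}(P)$. A \emph{cover} is a finite family of finitely generated $P$-subalgebras $P_i\subset\on{Frac}(P)$, such that every valuation ring over $P$ contains one of them. Two covers have a common refinement, formed by the composita of their members.

What matters in the next lemma is that the number $n+1$ does not depend on the cover.

\begin{lem}\label{l:descent}
Let $\{P_i\}$ be a cover. Then $P$ is a retract of a complex of $P$-modules that has a filtration with $n+1$ subquotients, each of which is a finite direct sum of complexes of $P_i$-modules.
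\end{lem}

\begin{proof}
Choose projective completions of the schemes $\Spec P_i$ over $\BA^n$. By \cite{Hi}, they are dominated by a smooth variety $W$ which is projective and birational over $\BA^n$, and we have $R\Gamma(W,\CO_W)=P$. Every point of $W$ is the center of a valuation, so the preimages of the $\Spec P_i$ cover $W$. Refine this to a finite affine open cover $\{W_j\}$.

Let $\CV$ be the product of the direct images of the sheaves $\CO_{W_j}$. It is a faithfully flat quasi-coherent $\CO_W$-algebra. So $\CK:=\on{fib}(\CO_W\to\CV)$ is a flat sheaf placed in cohomological degree $1$. The sheaf $\CO_W$ has injective dimension $n$, and hence the map $\CK^{\otimes(n+1)}\to\CO_W$ is null.

Thus $\CO_W$ is a retract of the cone of this map. The cone has a filtration with subquotients $\CV\otimes\CK^{\otimes l}$ for $0\leq l\leq n$. It remains to apply $R\Gamma(W,-)$, and to recall that each $\CO(W_j)$ contains some $P_i$.
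\end{proof}

\ssec{Proof of the key proposition}

\sssec{Step 1: lifting over a valuation ring}
Fix $\lambda=(\alpha,m)$, and set $A=A_\alpha$. By adjoining to $P$ finitely many generators of homological degrees $0$ and $1$, we obtain a map of $P$-algebras $Q\to A$ which is bijective on $\pi_0$ and surjective on $\pi_1$. Its fiber is $1$-connective. Moreover, $Q$ is a bounded complex of free $P$-modules.

Let $V$ be a valuation ring over $P$. We claim that the point
$$\Spec(A\otimes_PV)\to\Spec A\to\CX$$
has amplitude $\leq1$. Let $M$ be a discrete $A\otimes_PV$-module and $\fp$ a prime of $\pi_0A$. Since $P\to A_\red$ is surjective, $\fp$ is the radical of $\fq\cdot\pi_0A$ for an ideal $\fq\subset P$. The finitely generated ideal $\fq V$ is principal, say $\fq V=fV$. Hence $R\Gamma_\fp(M)=R\Gamma_{(f)}(M)$ lies in cohomological degrees $\leq1$, and so does its localization at $\fp$. The claim follows from Lemma \ref{l:local coh}, applied to $R=\pi_0A$.

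By Lemma \ref{l:lift} with $r=c=1$, this point lifts to $\CX(Q\otimes_PV)$. As $\CZ\to\CX$ is formally smooth, the tautological point of $\CZ(A\otimes_PV)$ lifts to $\CZ(Q\otimes_PV)$.

\sssec{Step 2: spreading out}
Since $\CZ$ is finitary, such a lift already exists with $V$ replaced by a finitely generated $P$-subalgebra $P'\subset V$. Hence, for some $\beta\geq\alpha$, the map of algebras $A_\beta\to A\otimes_PP'$ factors through the truncated algebra $Q\otimes_PP'$. It therefore factors through $\tau_{\leq m'}A_\beta$ for some $m'\geq m+n$.

Set $\mu=(\beta,m')$. We have shown that the composition
$$J_\mu\to J_\lambda\otimes_PP'\to A\otimes_PP'$$
is null as a map of $A_\beta$-modules. So the first arrow factors through $(\tau_{\leq m}A\otimes_PP')[-1]$. This module is $(m+n)$-truncated, because $P$ has global dimension $n$, whereas $J_\mu$ is $(m'+1)$-connective. Hence the first arrow is null.

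By adjunction, $J_\mu\otimes_PP'\to J_\lambda\otimes_PP'$ is null as a map of $A_\beta\otimes_PP'$-modules. Consequently,
\begin{equation}\label{e:null}
J_\mu\otimes_PN\to J_\lambda\otimes_PN
\end{equation}
is null as a map of $A_\beta$-modules for every complex $N$ of $P'$-modules.

The space of valuation rings over $P$ is quasi-compact, and the condition $V\supset P'$ is open \cite[Ch.~VI, \S17]{ZS}. So we can find a cover $\{P_i\}$ and a single $\mu\geq\lambda$ such that \eqref{e:null} is null whenever $N$ is a complex of $P_i$-modules for some $i$.

\sssec{Step 3: descent}
Apply Step 2 repeatedly, to obtain indices
$$\lambda=\lambda_0\leq\lambda_1\leq\dots\leq\lambda_{n+1}$$
and $n+1$ covers. Choose a common refinement of these covers, and let $N$ be the filtered complex attached to it by Lemma \ref{l:descent}. We regard all the $J_{\lambda_l}$ as modules over the algebra corresponding to $\lambda_{n+1}$.

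Each map $J_{\lambda_{l+1}}\to J_{\lambda_l}$ becomes null after tensoring with any subquotient of $N$. After tensoring with a term of the filtration, it therefore factors through the next smaller term. There are $n+1$ subquotients, so the composition $J_{\lambda_{n+1}}\otimes_PN\to J_\lambda\otimes_PN$ is null. Since $P$ is a retract of $N$, the map $J_{\lambda_{n+1}}\to J_\lambda$ is null as well.

\qed (Proposition \ref{p:key})

\section{The converse}

\ssec{The statement}

\begin{thm}\label{t:converse}
Let $\CX\in\laftdef$.

\smallskip

\noindent{\em(a)} $\CX$ is pointwise smooth if and only if $\Upsilon_{\CX^\wedge_x}$ is an equivalence for every field-valued point $x$.

\smallskip

\noindent{\em(b)} Suppose that $\CX$ is a DG indscheme or, more generally, that it agrees on reduced classical algebras with an indscheme locally of finite type. Then $\Upsilon_\CX$ is an equivalence if and only if $\CX$ is pointwise smooth.
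\end{thm}

\sssec{}
In both parts, one implication is Theorem \ref{t:main}. In the situation of (b), a point $x\in\CX(K)$ is a closed point of the indscheme underlying $\CX_K$, and $\CX^\wedge_x$ is the completion of $\CX_K$ along it. By Sects.~\ref{sss:field} and \ref{sss:support}, if $\Upsilon_\CX$ is an equivalence, then so is $\Upsilon_{\CX^\wedge_x}$.

Renaming $K$ as $k$, we are reduced to the following assertion. Call an object of $\laftdef$ a \emph{formal moduli problem} if its value on every reduced classical algebra is a point.

\begin{prop}\label{p:fmp}
Let $\CF$ be a formal moduli problem, with tangent complex $T$ at the base point.

\smallskip

\noindent{\em(i)} If $H^d(T)\neq0$ for some odd $d>0$, then $\Upsilon_\CF$ is not essentially surjective.

\smallskip

\noindent{\em(ii)} If $H^d(T)=0$ for all odd $d>0$, but $H^d(T)\neq0$ for some even $d>0$, then $\Upsilon_\CF$ annihilates a non-zero object.
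\end{prop}

\ssec{Proof of Proposition \ref{p:fmp}}

\sssec{}
We use two results from \cite[Ch.~5, Sect.~2 and Ch.~7, Sects.~3 and 5]{GR2}. First, the assignment $\CF\mapsto\fg=T[-1]$ is an equivalence between formal moduli problems and DG Lie algebras. Second, $\IndCoh(\CF)$ is the category of $\fg$-modules. Under this identification, $!$-pullback corresponds to restriction, and $\omega_\CF$ to the trivial module.

\sssec{Step 1: proof of (i)}
Let $\xi\in H^{d+1}(\fg)$ be non-zero. Since $d+1$ is even, a cocycle representing $\xi$ defines a map from the abelian Lie algebra $k[-d-1]$ to $\fg$. This corresponds to a map $S=\Spec(k\oplus k[d])\to\CF$, and $\IndCoh(S)$ is the category of $k[\xi]$-modules.

The image of $\Upsilon_S$ is generated under shifts and colimits by the trivial module. So $G[\xi^{-1}]=0$ for every $G$ in the image of $\Upsilon_\CF$. On the other hand, $H^*(U(\fg))=U(H^*(\fg))$, and by the Poincar\'e--Birkhoff--Witt theorem no power of $\xi$ vanishes there. Hence the module $U(\fg)$ is not in the image.

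\sssec{Step 2: a versal family}
We now assume the hypotheses of (ii). Following \cite{GM}, choose a complement $C^1$ to the coboundaries in $\fg^1$, and consider the DG Lie subalgebra
$$\fg'=C^1\oplus\fg^2\oplus\fg^3\oplus\cdots.$$
The map $H^i(\fg')\to H^i(\fg)$ is bijective for $i\geq1$. Let $\CF'\to\CF$ be the corresponding map of formal moduli problems. Its relative tangent complex lies in degrees $\leq0$. By Sects.~\ref{sss:completion} and \ref{sss:relative}, every point of $\CF(A)$ lifts to $\CF'(A)$.

The cohomology of $\fg'$ is concentrated in odd degrees. The $l$-ary bracket of a minimal $L_\infty$-model has degree $2-l$, so it sends $l$ odd elements to an even one, and must vanish. Thus $\fg'$ is equivalent to an abelian Lie algebra, and $k[-d-1]$ is a retract of it. Geometrically, we obtain maps
\begin{equation}\label{e:retract}
\Spec k[u]\to\CF'\to\Spec k[u]
\end{equation}
whose composition is the identity, where $u$ has homological degree $d$. For $z\in\CF'(A)$, let $u(z)\in\pi_dA$ be the image of $u$.

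\sssec{Step 3: comparing two lifts}
Let $z_1,z_2\in\CF'(A)$ be lifts of the same point $y\in\CF(A)$. We claim that $w=u(z_1)-u(z_2)$ is nilpotent in $\pi_*A$.

The two lifts define a point of the formal moduli problem $\CF'\times_\CF\CF'$. By Sect.~\ref{sss:completion}, it becomes trivial over $\pi_0A/(f_1,\dots,f_r)$ for some nilpotent elements $f_i$. Set $A'=A\kos(f_1,\dots,f_r)$. Then $z_1$ and $z_2$ agree over $\pi_0A'$ as lifts of $y$. The fiber of $A'\to\pi_0A'$ is $1$-connective, so by the relative form of Lemma \ref{l:lift} they agree over $A'$.

Hence $w$ maps to zero in $\pi_dA'$, that is, $A[w^{-1}]\otimes_AA'=0$. A module on which a nilpotent element acts invertibly is zero. Applying this to $f_r,\dots,f_1$ in turn, we get $A[w^{-1}]=0$, as claimed.

\sssec{Step 4: proof of (ii)}
For $y\in\CF(A)$, choose a lift $z$ and set $F_y=A[u(z)^{-1}]$. This is an idempotent $A$-algebra, in general not connective. By Step 3 it does not depend on $z$, and so it is compatible with base change. Idempotent $A$-algebras form a poset, so no further coherence is required, and the $F_y$ define an object $F\in\QCoh(\CF)$.

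By \eqref{e:retract}, the pullback of $F$ to $\Spec k[u]$ is $k[u^{\pm1}]$, so $F\neq0$. If $A$ is truncated, then $u(z)$ is nilpotent and $F_y=0$. Therefore $\Upsilon_\CF(F)=0$.

\qed (Proposition \ref{p:fmp} and Theorem \ref{t:converse})

\section{Formal smoothness without the finite type hypothesis}

In this section we show that both halves of (II) fail for affine schemes of infinite type. We write $L_A$ for the cotangent complex of $A$ over $k$.

\ssec{The statement}

\begin{thm}\label{t:counter}\hfill

\smallskip

\noindent{\em(a)} There is a classical $k$-algebra $A$ which is formally \'etale in the classical sense, and for which $\pi_2L_A\neq0$. In particular, $\Spec A$ is not formally smooth as a DG scheme.

\smallskip

\noindent{\em(b)} There is an algebra $A^+$ with $L_{A^+}=0$ and $\pi_1A^+\neq0$. In particular, $\Spec A^+$ is a formally smooth DG scheme which is not classical.
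\end{thm}

The algebra $A$ will be the quotient of a formally \'etale monoid algebra by an idempotent ideal.

\ssec{A formally \'etale monoid algebra}

\sssec{}
Let $\Gamma$ be a grid with $3$ rows and $4$ columns. By a \emph{line} we mean a row or a column. Write $a\perp b$ if $a$ and $b$ are distinct points of a line. For $Z\subset\Gamma$, let $Z^\perp$ be the set of points that are orthogonal to all of $Z$. For a line $\ell$ and $a\in\ell$, we have
\begin{equation}\label{e:grid}
\ell^\perp=\emptyset,\qquad(\ell\setminus a)^\perp=\{a\}.
\end{equation}

On $\Omega=\Gamma^{\mathbb N}$, write $\omega\perp\omega'$ if $\omega_\nu\perp\omega'_\nu$ for some $\nu$. This relation is symmetric and irreflexive. Consider the subsets $U\subset\Omega$ that depend on finitely many coordinates, and identify $U$ with $U'$ when $U^\perp=U'^\perp$. Let $\sM$ be the set of the resulting classes $[U]$, together with an absorbing element $0$. Define
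$$[U]\cdot[U']=\begin{cases}[U\cup U']&\text{if }U'\subset U^\perp,\\0&\text{otherwise.}\end{cases}$$
The condition $U'\subset U^\perp$ is symmetric, and $(U\cup U')^\perp=U^\perp\cap U'^\perp$. So this makes $\sM$ a commutative monoid, with unit $[\emptyset]$.

Let $B$ be the quotient of the monoid algebra $k[\sM]$ in which $0\in\sM$ is set to zero. It has basis $\sM\setminus\{0\}$.

\sssec{}
Let $\sM_\nu\subset\sM$ be the submonoid formed by $0$ and the classes of the sets that depend only on the coordinates $<\nu$. For such a set $U$, the set $U^\perp$ also depends only on these coordinates. For $Z\subset\Gamma$, put $U_Z=\{\omega\in U:\omega_\nu\in Z\}$. Then
$$(U_Z)^\perp=U^\perp\cup\{\omega:\omega_\nu\in Z^\perp\}.$$
Indeed, if $\omega$ lies in neither set on the right, choose $\omega'\in U$ not orthogonal to $\omega$, and replace $\omega'_\nu$ by a point of $Z$ not orthogonal to $\omega_\nu$. The other inclusion is clear.

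So $[U_Z]$ depends only on $[U]$ and $Z^\perp$. For $a\in\Gamma$, define $e_a:\sM_\nu\to\sM_{\nu+1}$ by $e_a[U]=[U_{\{a\}}]$ and $e_a(0)=0$. Since $a\not\perp a$, this is a homomorphism. If $Z$ is contained in a line, then $\prod_{a\in Z}e_a[U]=[U_Z]$. From \eqref{e:grid} we get, for all $m\in\sM_\nu$:
\begin{enumerate}
\item $\prod_{a\in\ell}e_a(m)=m$ for every line $\ell$;
\item $\prod_{b\in\ell\setminus a}e_b(m)$ is the same for the two lines $\ell$ through $a$.
\end{enumerate}

\begin{prop}\label{p:etale}
The algebra $B$ is formally \'etale over $k$ in the classical sense.
\end{prop}

\begin{proof}
Let $R'\to R$ be a surjection of classical algebras whose kernel $N$ has square zero. A map $B\to R$ is a homomorphism of multiplicative monoids $\phi:\sM\to R$ with $\phi(0)=0$. We must show that it has a unique lift to $R'$.

Set $\epsilon_\ell=1$ for the columns and $\epsilon_\ell=-1$ for the rows, so that $\sum\epsilon_\ell=4-3=1$. Consider the polynomial
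$$f(t)=\sum_\ell\epsilon_\ell\prod_{a\in\ell}t_a.$$
For $m\in\sM_\nu$, put $t_a=\phi(e_a(m))$. By (1), we have $f(t)=\phi(m)$. By (2), all partial derivatives of $f$ vanish at $t$. Hence the element
$$\tilde\phi_\nu(m):=f(\tilde t)\in R'$$
does not depend on the choice of lifts $\tilde t_a\in R'$ of the $t_a$, and it lifts $\phi(m)$. Clearly $\tilde\phi_\nu$ preserves $0$ and $1$.

Let us check that $\tilde\phi_\nu$ is multiplicative. Put $x=\tilde\phi_\nu(m)$, and write $\prod_{a\in\ell}\tilde t_a=x+\rho_\ell$. Then $\rho_\ell\in N$ and $\sum\epsilon_\ell\rho_\ell=0$. Use primes for the same data attached to $m'\in\sM_\nu$. Computing with the lifts $\tilde t_a\tilde t'_a$, we find
$$\tilde\phi_\nu(mm')=\sum_\ell\epsilon_\ell(x+\rho_\ell)(x'+\rho'_\ell)=xx'.$$

Finally, let $\psi$ be any multiplicative lift of $\phi|_{\sM_{\nu+1}}$. Taking $\tilde t_a=\psi(e_a(m))$, we see that $\psi$ restricts to $\tilde\phi_\nu$ on $\sM_\nu$. So the $\tilde\phi_\nu$ are compatible, and they define the unique lift of $\phi$.
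\end{proof}

\ssec{Proof of Theorem \ref{t:counter}}

\sssec{Step 1: an idempotent ideal}
Let $I_0\subset B$ be the ideal generated by the classes $[U]$, where $U$ is non-empty and depends only on even coordinates. Define $I_1$ in the same way, using odd coordinates. Relation (1), for a large $\nu$ of the appropriate parity, shows that $I_0^2=I_0$ and $I_1^2=I_1$. Two non-empty sets of the two kinds always meet, so $I_0I_1=0$.

Set $I=I_0+I_1$ and $A=B/I$. Since $I=I^2$, the map $B\to A$ is formally \'etale. By Proposition \ref{p:etale}, $A$ is formally \'etale over $k$.

\sssec{Step 2: a class in $\on{Tor}_2$}
In this step, $I\otimes_BI$ denotes the underived tensor product. We claim that
$$\on{Tor}_2^B(A,A)=\ker(I\otimes_BI\to I)\neq0.$$
Let $\mu=[\Omega]$, and choose a line $\ell$ and a point $a\in\ell$. For $\nu=0,1$, put
$$p_\nu=[\{\omega_\nu=a\}],\qquad q_\nu=[\{\omega_\nu\in\ell\setminus a\}].$$
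Then $p_\nu,q_\nu\in I_\nu$ and $p_\nu q_\nu=\mu$. So $p_0\otimes q_0-p_1\otimes q_1$ lies in the kernel.

The ideal $I$ has a basis consisting of the non-zero elements of $\sM$ that lie in $I_0\cup I_1$. If $m,m'$ are two of them and $mm'\neq0$, then $m\in I_0$ if and only if $m'\in I_0$, because $I_0I_1=0$. Define a $k$-bilinear form on $I$ by setting, on basis elements,
$$\langle m,m'\rangle=\begin{cases}1&\text{if }mm'=\mu\text{ and }m\in I_0,\\0&\text{otherwise.}\end{cases}$$
If $b\in\sM$ and $bmm'=\mu$, then the conditions $bm\in I_0$, $m'\in I_0$ and $m\in I_0$ are equivalent. So the form is $B$-balanced. We have $\langle p_0,q_0\rangle=1$. We also have $\langle p_1,q_1\rangle=0$, since $p_1\in I_0$ would give $\mu\in I_0I_1=0$. This proves the claim.

\sssec{Step 3: proof of (a)}\label{sss:hurewicz}
We use the following estimate \cite[Theorem 7.4.3.1]{HA}. If a map of algebras $C\to D$ has $e$-connective cofiber $D/C$, then the natural map $D\otimes_C(D/C)\to L_{D/C}$ has $2e$-connective fiber.

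Since $I=I^2$, this applies to $A\to A\otimes_BA$ with $e=2$, and gives $\pi_2L_{A/B}\simeq\on{Tor}_2^B(A,A)\neq0$. By Proposition \ref{p:etale}, $\pi_0L_B=\pi_1L_B=0$. The exact sequence
$$\pi_2L_A\to\pi_2L_{A/B}\to\pi_1(L_B\otimes_BA)=0$$
now shows that $\pi_2L_A\neq0$. As $\pi_0L_A=\pi_1L_A=0$, the truncation map $L_A\to(\pi_2L_A)[2]$ is a non-zero class in $h^2$. So $\Spec A$ is not formally smooth as a DG scheme.

\sssec{Step 4: proof of (b)}
We imitate Quillen's plus construction. We build a tower of algebras $A_e$, for $e\geq2$, with $A_2=A$, such that $\pi_0A_e=A$ and $L_{A_e}$ is $e$-connective.

Given $A_e$, set $N=\pi_eL_{A_e}$. Let $A_{e+1}\to A_e$ be the square-zero extension by $N[e-1]$ that is classified by $L_{A_e}\to N[e]$. Its cofiber is $N[e]$. Since $e\geq2$, we have $\pi_0(A_e\otimes_{A_{e+1}}N)=N$ and $\pi_1(A_e\otimes_{A_{e+1}}N)=0$. By the estimate of Sect.~\ref{sss:hurewicz}, the map $L_{A_e}\to L_{A_e/A_{e+1}}$ is bijective on $\pi_i$ for $i\leq e$, and $\pi_{e+1}L_{A_e/A_{e+1}}=0$. So $L_{A_{e+1}}\otimes_{A_{e+1}}A_e$ is $(e+1)$-connective, and hence so is $L_{A_{e+1}}$.

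Set $A^+=\lim A_e$. The map $A^+\to A_e$ has $e$-connective cofiber, so $L_{A^+}$ is $(e-1)$-connective for every $e$. Thus $L_{A^+}=0$, and the argument of Lemma \ref{l:lift} shows that $\Spec A^+$ is formally smooth. Finally, $\pi_1A^+=\pi_1A_3=\pi_2L_A\neq0$.

\qed (Theorem \ref{t:counter})

\end{document}
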